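# A logarithmic rate for iterative time reversal, and stable unique continuation up to the light cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bingham, Kurylev, Lassas and Siltanen proved that a time reversal iteration cuts off a wave to a domain of influence in an unknown medium. They gave no rate, and the known unique continuation estimates on a full domain of influence are doubly logarithmic. We prove a single logarithmic rate, and show that in general no rate can beat a power of the logarithm. The main tool is a unique continuation estimate whose constants are polynomial in the distance to the light cone. It also answers a question of Filippas and Oksanen.

## 1. Introduction

### 1.1. The iteration

Let $(M,g)$ be a smooth compact connected Riemannian manifold with boundary, of dimension at least two, with distance $d$. Let $A=-\mu^{-1}\operatorname{div}(\mu\nabla\,\cdot\,)+q$, and let $u^f$ solve
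$$u_{tt}+Au=0,\qquad u|_{t=0}=u_t|_{t=0}=0,\qquad (-\mu\,\partial_\nu u+\eta u)|_{\partial M}=f .$$
Here $\mu>0$, $q$, $\eta$ are smooth and $\nu$ is the interior unit normal. All functions are real.

Fix $T>0$ and define $W:L^2(\partial M\times(0,2T))\to L^2(M,\mu\,dV)$ by $Wf=u^f(T)$. By the Blagoveshchenskii identity, $K=W^*W$ is computed from the measurements $\Lambda f=u^f|_{\partial M\times(0,2T)}$:
$$K=J\Lambda-\mathsf R\Lambda\mathsf RJ,\qquad \mathsf Rf(t)=f(2T-t),\qquad Jf(t)=\tfrac12 1_{t<T}\int_t^{2T-t}f(s)\,ds .$$

A *window* is a measurable function $\tau:\partial M\to[0,T]$, not identically zero. Let $P$ be multiplication by the indicator of $\{(z,t):T-\tau(z)<t<T\}$, and put
$$R(x)=\sup_{\tau(z)>0}\big(\tau(z)-d(x,z)\big),\qquad N=\{R\ge0\}.$$
The paper [BKLS] uses *step windows* $\tau=\max_jT_j1_{\Gamma_j}$, with finitely many nonempty open sets $\Gamma_j$ and $0<T_j\le T$. Then $N=\bigcup_j\{d(\cdot,\Gamma_j)\le T_j\}$.

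For $0\le\alpha\le1$ and a fixed $\omega\ge1+\|PKP\|$, the processed time reversal iteration is
$$h_0=0,\qquad h_{n+1}=(1-\alpha/\omega)h_n-\omega^{-1}PK(h_n-f).$$

### 1.2. Previous results

The main theorem of [BKLS] states that $\lim_{\alpha\to0}\lim_{n\to\infty}u^{h_n}(T)=\chi_Nu^f(T)$ in $L^2(M)$. Variants appear in [DKL, O]. In one space dimension the method was made quantitative in [KLO].

In higher dimensions, a rate requires a quantitative form of Tataru's theorem [Ta] on the *whole* domain of influence.

* Laurent and Léautaud [LL] proved the optimal logarithmic estimate at a fixed positive distance from the light cone. See also [BKL].
* Burago, Ivanov, Lassas and Lu [BILL, Theorem 3] reached the whole domain of influence from boundary data. Their constant at distance $\delta$ from the cone is $\exp(\delta^{-C})$, which gives a log-log estimate.
* Filippas and Oksanen [FO, Theorems 1.1 and 1.2] treated observation from a Euclidean ball. They obtained the constant $(1/\delta)^{C/\delta^4}$, and the modulus $(\log|\log\epsilon|)^{-4/15}$ on the whole diamond. They ask whether the log-log estimate is optimal.

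By duality, estimates of this strength give only log-log rates for the iteration.

### 1.3. New results

An open subset $\Gamma$ of a closed manifold *has corkscrews* if there is $c>0$ such that $\Gamma\cap B(z,\rho)$ contains a ball of radius $c\rho$ for all $z\in\overline\Gamma$ and $0<\rho\le1$. Lipschitz domains have corkscrews.

A step window is *non-grazing* if every path of length $T_j$ from $\overline{\Gamma_j}$ to $\{R=0\}$ meets $\partial M$ only at endpoints, and transversally there. Such paths are automatically shortest paths.

**Theorem 1.** *Assume one of the following.*

* **(A)** *The window $\tau$ is $1$-Lipschitz with respect to $d$.*
* **(B)** *The window is a non-grazing step window, and each $\Gamma_j$ has corkscrews.*

*Then there are $C,\theta>0$ such that, for all $f\in L^2$, $\alpha\in[0,1]$ and $n\ge1$,*
$$\|u^{h_n}(T)-\chi_Nu^f(T)\|_{L^2(M)}\le \frac{C\|f\|_{L^2}}{\big(\log(2+1/\tilde\alpha)\big)^{\theta}},\qquad \tilde\alpha=\alpha+\frac\omega n .$$
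*In case (A), $C$ and $\theta$ do not depend on $\tau$.*

*If $\Lambda$ is replaced by an operator within distance $\epsilon\le 1/2$ of it, the iteration with $\alpha=0$ and $n=\lceil\epsilon^{-1/3}\rceil$ has error at most $C|\log\epsilon|^{-\theta}\|f\|_{L^2}$.*

Case (A) reaches every set $N$ considered in [BKLS], with no assumption on the geometry or on the $\Gamma_j$. Indeed, a step window can be enlarged to the $1$-Lipschitz window $\tau^*=\max(R|_{\partial M},0)$, which has the same $R$ and $N$. Only distances between boundary points are needed to form $\tau^*$, and $\Lambda$ determines them [BKLS, §2.3].

Case (B) needs no change of window. Every step window is non-grazing if $\partial M$ is strictly convex; conjugate points and trapping are allowed. In any geometry, the focusing windows $\max(\hat T1_\Gamma,T_0)$ of [BKLS] are non-grazing when $T_0<\hat T$ is close to $\hat T$ (see §5).

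The logarithm cannot be removed.

**Theorem 2.** *Let $M=[0,10]\times S^1$ be flat, with $A=-\Delta$, $\mu=1$, $\eta=0$, $T=2$ and $\tau=1_{\{0\}\times S^1}$. This window satisfies both (A) and (B). Whenever $\tilde\alpha$ is small, there is an $f$ of norm one for which the error in Theorem 1 is at least $c|\log\tilde\alpha|^{-3}$.*

For the last result, let $(X,g)$ be a closed connected manifold and let
$$\mathcal P=\partial_t^2-\Delta_g+V+q,$$
where $V$ is a smooth vector field on $X$ and $q\in L^\infty(X)$.

**Theorem 3.** *Let $\mathcal O\subset X$ be nonempty and open, with corkscrews. Put $\mathcal D_\delta=\{|t|+d(x,\mathcal O)<T-\delta\}$. There are $C,\theta>0$ with the following property. If*
$$\|u\|_{H^1(\mathcal D_0)}\le1,\qquad \|u\|_{L^2((-T,T)\times\mathcal O)}+\|\mathcal Pu\|_{L^2(\mathcal D_0)}\le\epsilon\le\tfrac12,$$
*then, for $0<\delta\le\frac12$,*
$$\|u\|_{L^2(\mathcal D_\delta)}\le\frac{\delta^{-C}}{|\log\epsilon|},\qquad\quad \|u\|_{L^2(\mathcal D_0)}\le\frac{C}{|\log\epsilon|^{\theta}} .$$

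A ball in a large flat torus gives the diamond of [FO]. So their log-log estimate is not optimal.

We do not determine the best $\theta$. We also do not treat grazing step windows without enlarging them to $\tau^*$.

**Method.** As in [Ro1, Ta], we smooth the solution by a Gaussian in time. The proofs in [LL, BILL, FO] then iterate a local estimate, and the number of steps causes the exponential loss. We instead treat the width of the Gaussian as an extra variable. The smoothed function solves both a wave equation and a heat equation, and one weight for this pair covers the whole cone.

**Conventions.** The constants $C,c>0$ may change from line to line and depend only on the fixed data. The parameters $\delta,\varepsilon$ are sufficiently small, so powers of them absorb constants. We write $\|\cdot\|_S$ for the $L^2$ norm on $S$. The operator $G_\sigma=e^{\sigma\partial_t^2}$ is convolution in time with $(4\pi\sigma)^{-1/2}e^{-t^2/4\sigma}$.

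## 2. A local estimate

For covectors on $\mathbb R\times X$ put $\langle\xi,\xi'\rangle=g(\xi_x,\xi_x')-\xi_t\xi'_t$. Let $\Box=\Delta_g-\partial_t^2$. Let $\operatorname{Hess}\psi(\xi)$ be the Hessian quadratic form of $\psi$, evaluated on the vector dual to $\xi$ under $\langle\cdot,\cdot\rangle$.

Our functions also depend on a variable $s$, but $d$, $\Box$ and $\operatorname{Hess}$ act only in $(t,x)$. Norms and balls refer to the Riemannian product metric.

Call $\psi(t,x,s)$ *$\varepsilon$-admissible at $p_0$* if $\|\psi\|_{C^3(B(p_0,\varepsilon))}\le1/\varepsilon$ and there are $m_0,m_1,m_2\in[0,1/\varepsilon]$ such that, at $p_0$,
$$m_0\operatorname{Hess}\psi(\xi)+m_1\langle\xi,\xi\rangle+m_2\xi_t^2\ge0\quad\text{for all }\xi,\tag{1}$$
$$m_0\operatorname{Hess}\psi(d\psi)-m_1\langle d\psi,d\psi\rangle-m_2(\psi_s+\psi_t^2)\ge\varepsilon .\tag{2}$$

**Lemma 4.** *Let $\psi$ be $\varepsilon$-admissible at $p_0$, let $B=B(p_0,\varepsilon)$, and let $\lambda\ge\varepsilon^{-C}$. If $w\in H^2_{\rm loc}(B)$ and $\lambda w_s=w_{tt}$, then*
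$$e^{\lambda\psi(p_0)}\|w\|_{B(p_0,\lambda^{-2})}\le e^{-\sqrt\lambda}\|e^{\lambda\psi}w\|_B+\|e^{\lambda\psi}\mathcal Pw\|_B .$$

*Proof.* Put $\varphi=\psi-\operatorname{dist}(\cdot,p_0)^4$ and $\rho=\varepsilon^9$. Increase $m_1$ by $\varepsilon^4$ and $m_2$ by $2\varepsilon^4$. This adds $\varepsilon^4|\xi|^2$ to the left side of (1), and changes that of (2) by $O(\varepsilon^2)$. By the $C^3$ bound, the two left sides, with $\varphi$ in place of $\psi$, are then at least $\varepsilon^5|\xi|^2$ and $\varepsilon^5$ throughout $B(p_0,2\rho)$.

For $U$ compactly supported in this ball, write $DU=\lambda^{-1}dU$ and
$$F=\lambda^{-2}e^{\lambda\varphi}\Box(e^{-\lambda\varphi}U),\qquad F'=\lambda^{-2}e^{\lambda\varphi}(\lambda\partial_s-\partial_t^2)(e^{-\lambda\varphi}U).$$
Then $F=F_1+F_2$, where
$$F_1=\lambda^{-2}\Box U+\langle d\varphi,d\varphi\rangle U,\qquad F_2=-\lambda^{-1}\big(2\langle d\varphi,dU\rangle+U\Box\varphi\big).$$
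Integration by parts in $(t,x,s)$ gives
$$\begin{aligned}
\frac\lambda2\int F_1F_2&=\int \operatorname{Hess}\varphi(DU)+\operatorname{Hess}\varphi(d\varphi)U^2+\frac1{2\lambda}U\langle DU,d\Box\varphi\rangle,\\
-\int FU&=\int\langle DU,DU\rangle-\langle d\varphi,d\varphi\rangle U^2,\\
\int F'U&=\int(\lambda^{-1}U_t)^2-(\varphi_s+\varphi_t^2)U^2 .
\end{aligned}$$
Add these with coefficients $m_0,m_1,m_2$ and use $4F_1F_2\le F^2$. For $\lambda\ge\varepsilon^{-C}$ we get
$$\|U\|^2+\|DU\|^2\le\varepsilon^{-C}\big(\lambda\|F\|^2+\|F'\|^2\big).$$
Replacing $\Box$ by $-\mathcal P$ changes $F$ by $O\big((\lambda\varepsilon)^{-1}(|U|+|DU|)\big)$, and this error is absorbed.

Take $U=\chi e^{\lambda\varphi}w$, where the cutoff $\chi$ equals one on $B(p_0,\rho)$. Outside that ball $\varphi\le\psi-\rho^4$. Therefore
$$\|U\|\le\varepsilon^{-C}\Big(\lambda^{-3/2}\|e^{\lambda\psi}\mathcal Pw\|_B+e^{-\lambda\rho^4}\big\|e^{\lambda\psi}(|w|+|Dw|)\big\|_{B(p_0,2\rho)}\Big).$$

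To remove $Dw$, let $\tilde\chi$ be a cutoff in $B$ that equals one on $B(p_0,2\rho)$. Testing the heat equation against $\tilde\chi^2e^{2\lambda\psi}w$ bounds $w_t$. Testing $\mathcal Pw$ against the same function then bounds $\nabla_xw$. The result is the Caccioppoli inequality
$$\|e^{\lambda\psi}Dw\|_{B(p_0,2\rho)}\le\varepsilon^{-C}\big(\|e^{\lambda\psi}w\|_B+\|e^{\lambda\psi}\mathcal Pw\|_B\big).$$
Finally, $\lambda\varphi\ge\lambda\psi(p_0)-1$ on $B(p_0,\lambda^{-2})$. The lemma follows. ∎

## 3. The weight

Fix a function $\Theta$ that equals $0$ on $[0,1]$, equals $y-1$ on $[1,3]$, is smooth and concave on $[1,\infty)$, and is constant on $[4,\infty)$. Then $\Theta$ is nondecreasing, $\Theta\le3$, and $y\Theta'\le\frac32\Theta$ for $y\ge3$.

For $k\ge10$, $s>0$, $a\ge0$ and $R>|t|$, define
$$\mathcal F(t,s,R,a)=\Pi\,\Theta(y),\qquad \ell=\frac{R^2-t^2}{R},\quad \Pi=\frac{\ell^2}{400k^2s},\quad y=\sqrt s\,\big[(R^2-t^2)a\big]^k .$$
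Put $\mathcal F=0$ for $R\le|t|$. Note that $R-|t|\le\ell\le2(R-|t|)$ and $\ell\le R$. The function $\mathcal F$ is nondecreasing in $R$ and $a$, and strictly increasing in $R$ where it is positive.

**Lemma 5.** *Let $R$ and $a>0$ be smooth near $x_0\in X$, with $|\nabla R|=1$. Put $\kappa=g(\nabla R,\nabla\log a)$. Suppose that at $x_0$*
$$\kappa>0,\qquad|\nabla^2R|\le C_0\kappa,\qquad\nabla^2\log a\ge-C_0\big(\kappa^2g+d\log a\otimes d\log a\big).\tag{3}$$
*Let $k$ be large in terms of $C_0$ only, and let $\psi=\mathcal F(t,s,R,a)$.*

*At each point $(t,x_0,s)$ where $\psi>0$, there are $m_i\ge0$ such that (1) holds and the left side of (2) is at least $\min\big(\psi/(8s),\psi^3/R^4\big)$. The $m_i$ are polynomially bounded in $1/s$, $1/\ell$, $R$ and $|d\log a|$.*

*Proof.* Put $S=R^2-t^2$, $\phi=\log(Sa)$ and $\phi_0=\log\ell$. Then $y=\sqrt s\,e^{k\phi}$ and $|\phi_t|=|\phi_{0,t}|\le2/\ell$.

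**Step 1: the case $y>3$.** Here
$$\psi_s=\frac{\Pi}{s}\Big(\frac{y\Theta'}2-\Theta\Big)\le-\frac{\psi}{4s},\qquad|\psi_t|\le\frac{(4+3k)\psi}\ell\le\frac{4k\psi}\ell .$$
Since $\psi\le3\Pi$, we get $\psi_t^2\le48\psi/(400s)\le\psi/(8s)$. So $(m_0,m_1,m_2)=(0,0,1)$ works. From now on, $1<y\le3$.

**Step 2: a positive quadratic form.** We have $d\log S=\frac2\ell(dR-\frac tRdt)$. Hence
$$Q:=\langle d\phi,d\phi\rangle=\frac4{\ell R}+\frac{4\kappa}\ell+|d\log a|^2 .$$
In particular $\kappa+1/R\le Q\ell/4$ and $(\kappa+1/R)^2\le2Q$.

Split $\xi_x=\xi_\parallel dR+\xi_\perp$ orthogonally, and put
$$\xi_*=\xi_\parallel+\tfrac tR\xi_t,\qquad p=\langle d\phi,\xi\rangle,\qquad\zeta=Q\ell\xi_t .$$
Then
$$p=\Big(\frac2\ell+\kappa\Big)\xi_*-\kappa\frac tR\xi_t+g(d\log a,\xi_\perp),\qquad\langle\xi,\xi\rangle=|\xi_\perp|^2+\xi_*^2-\frac{2t}R\xi_*\xi_t-\frac\ell R\xi_t^2 .$$
These two identities give, respectively,
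$$\frac{\xi_*^2}{\ell^2}\le\frac34\big(p^2+\zeta^2+Q|\xi_\perp|^2\big),\qquad Q\big(|\xi_\perp|^2+\xi_*^2\big)\le Q\langle\xi,\xi\rangle+\frac{\xi_*^2}{\ell^2}+\frac54\zeta^2 .$$
Substituting the first inequality into the second, we find
$$E(\xi):=Q\langle\xi,\xi\rangle+p^2+3\zeta^2\ \ge\ \tfrac14\big(Q|\xi_\perp|^2+Q\xi_*^2+p^2+\zeta^2\big).$$
Consequently each of
$$\xi_*^2/\ell^2,\qquad Q|\langle\xi,\xi\rangle|,\qquad(\kappa+1/R)^2|\xi_x|^2$$
is at most $CE$. The same holds for the squares of $\langle d\log a,\xi\rangle=p-2\xi_*/\ell$ and $\langle d\phi_0,\xi\rangle=2\xi_*/\ell-\xi_\parallel/R$.

Since $\nabla^2R$ annihilates $\nabla R$,
$$\begin{aligned}
\operatorname{Hess}\log S\,(\xi)&=\frac{2(\langle\xi,\xi\rangle-|\xi_\perp|^2)}{\ell R}+\frac2\ell\nabla^2R(\xi_\perp,\xi_\perp)-\frac{4\xi_*^2}{\ell^2},\\
\operatorname{Hess}\log R\,(\xi)&=\frac1R\nabla^2R(\xi_\perp,\xi_\perp)-\frac{\xi_\parallel^2}{R^2}.
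\end{aligned}$$
By (3), both are $O(E)$, and $\operatorname{Hess}\log a\ge-CE$. Thus $\operatorname{Hess}\phi\ge-CE$ and $|\operatorname{Hess}\phi_0|\le CE$. All these constants depend only on $C_0$.

**Step 3: the multipliers.** Put $\gamma=k\Pi y\ge\psi$ and $\varsigma=2(y-1)/(ky)\in[0,1]$. Differentiating $\psi=\Pi(y-1)$ gives
$$d\psi=\gamma(d\phi+\varsigma\,d\phi_0),$$
$$\operatorname{Hess}\psi(\xi)=\gamma\Big[kp^2+4p\langle d\phi_0,\xi\rangle+\operatorname{Hess}\phi(\xi)+\varsigma\big(2\langle d\phi_0,\xi\rangle^2+\operatorname{Hess}\phi_0(\xi)\big)\Big].$$
By Step 2 this is at least $\gamma(kp^2-C_1E)$, with $C_1$ independent of $k$. Choose $m_0=1$, $m_1=C_1\gamma Q$ and $m_2=3C_1\gamma Q^2\ell^2$. Then
$$\operatorname{Hess}\psi(\xi)+m_1\langle\xi,\xi\rangle+m_2\xi_t^2\ge\gamma(k-C_1)\langle d\phi,\xi\rangle^2 ,\tag{4}$$
which gives (1) for $k\ge C_1$.

Direct computation shows that
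$$\langle d\phi_0,d\phi_0\rangle=R^{-2}\le Q,\qquad\langle d\phi,d\phi_0\rangle=\frac2{\ell R}+\kappa\Big(\frac2\ell-\frac1R\Big)\in[0,Q].$$
Therefore
$$\langle d\phi,d\psi\rangle\ge\gamma Q,\qquad\langle d\psi,d\psi\rangle\le4\gamma^2Q,\qquad\psi_t^2\le16\gamma^2/\ell^2 .$$
Also $\psi_s\le\Pi/(2s)=200k^2\Pi^2/\ell^2\le200\gamma^2/\ell^2$.

Apply (4) with $\xi=d\psi$. The left side of (2) is at least
$$\gamma^3Q^2(k-C_1)-2m_1\langle d\psi,d\psi\rangle-2m_2\psi_t^2-m_2\psi_s\ \ge\ \gamma^3Q^2(k-705C_1).$$
Take $k\ge705C_1+10$ and use $Q\ge R^{-2}$. ∎

## 4. Unique continuation with polynomial loss

Fix $\rho_0\in(0,1)$, less than a quarter of the injectivity radius of $X$. Take it so small that every ball of radius at most $\rho_0$, with centre $o$, is strongly convex and satisfies $g\le\nabla^2d(o,\cdot)^2\le3g$.

Consider a compact set $Y\subset X$ with intrinsic distance $d_Y$, a nonempty compact set $Z\subset Y$, a continuous function $\tau_0:Z\to(-\infty,T]$, and a function $b$ on $Y$. We allow three situations.

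1. $Y=X$ and $b=1$.
2. $Y$ is a closed ball with centre $o$ and radius $\rho\in[\delta,\rho_0]$, and $b=1-d(o,\cdot)^2/\rho^2$.
3. $Y$ is the closed $\delta$-neighbourhood of a fixed smooth domain, $Z=\partial Y$, $b=1$, and $\tau_0$ is $(1-\delta)$-Lipschitz for $d_Y$.

Put $\mathcal R(x)=\max_{z\in Z}(\tau_0(z)-d_Y(x,z))$ and
$$\Omega=\{x\in\operatorname{int}Y,\ |t|<\mathcal R(x)\},\qquad\Omega_{\rm obs}=\Omega\cap\{d_Y(x,Z)<\delta\},$$
$$\Omega'=\Omega\cap\{|t|<\mathcal R(x)-\delta,\ b(x)\ge\delta\}.$$

**Proposition 6.** *There is $C$, independent of $Z$, $\tau_0$ and the ball in situation 2, with the following property. Suppose that $L\ge\delta^{-C}$ and*
$$\|v\|_{\mathbb R\times Y}\le1,\qquad\|\mathcal Pv\|_\Omega+\|v\|_{\Omega_{\rm obs}}\le e^{-L}.$$
*Then $\|G_\sigma v\|_{\Omega'}\le e^{-\delta^CL}$ for some $\sigma\in[1/L,\delta^{-C}/L]$.*

*Proof.* **Step 1: the global weight.** Put $r_z=d_Y(\cdot,z)$ and
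$$\Phi(t,x,s)=\max_{z\in Z}\ \mathcal F\Big(t,\ s,\ \tau_0(z)-r_z(x),\ \frac{b(x)}{\max(r_z(x),\delta/2)^2}\Big).$$
The exponent $k$ is fixed in Step 2, independently of $\delta$.

Wherever a term of this maximum is positive we have $y>1$, that is, $1/s<[(R^2-t^2)a]^{2k}$. Hence there
$$s\ge\delta^C,\qquad\mathcal F\le\min\big(\delta^{-C}\ell^2b,\ T^2/s\big).\tag{5}$$
In particular $\Phi\le\delta^{-C}$.

At each point of $\Omega'$, some $z$ gives $\ell\ge\delta$ and $(R^2-t^2)a\ge\delta^C$. So we can choose powers $s_1=\delta^{-C}$ and $\vartheta=\delta^C$ such that
$$\Phi\ge4\vartheta\quad\text{on }\Omega'\times[s_1,2s_1].\tag{6}$$
Next choose a power $s_2=\delta^{-C}>2s_1$ such that $\Phi<\vartheta$ for $s\ge s_2-1$. On $\mathcal Q=\mathbb R\times Y\times(0,s_2)$, the function $\Phi$ is $\delta^{-C}$-Lipschitz.

**Step 2: smooth weights touching $\Phi$ from below.** Let $p_0=(t_0,x_0,s_0)$ satisfy $\Phi(p_0)\ge\vartheta$ and $d_Y(x_0,Z)\ge\delta$. We claim that there is a function $\psi$, $\varepsilon$-admissible at $p_0$ with $\varepsilon=\delta^C$, such that
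$$B(p_0,\varepsilon)\subset\mathcal Q,\qquad\psi\le\Phi\ \text{ on }B(p_0,\varepsilon),\qquad\psi(p_0)=\Phi(p_0).$$

Let $z$ attain the maximum at $p_0$. Then $\delta\le r_z(x_0)\le T$. By (5), the values $\ell_0=\ell(p_0)$, $b(x_0)$ and $s_0$ are at least $\delta^C$. On a ball $B(x_0,\delta^C)\subset Y$ we shall construct a smooth function $r$ with
$$r\ge r_z,\quad r(x_0)=r_z(x_0),\quad|\nabla r|=1,\quad|\nabla^2r|\le C/r,\quad|\nabla^3r|\le C/r^2 .\tag{7}$$
We shall also check (3) for $R=\tau_0(z)-r$ and $a=b/r^2$, with $C_0$ independent of $\delta$. Then $\psi=\mathcal F(t,s,R,a)$ proves the claim. Indeed, it lies below $\Phi$ by monotonicity. It is positive, hence smooth, on a ball of radius $\delta^C$, with $C^3$ norm at most $\delta^{-C}$. Lemma 5 supplies (1) and (2).

*Situation 1.* We use Calabi's device [Ca]. Let $\gamma$ be a unit speed shortest path from $z$ to $x_0$. Put $l_*=\min(r_z(x_0)/2,\rho_0)$ and $x_*=\gamma(r_z(x_0)-l_*)$. Then
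$$r=r_z(x_0)-l_*+d_X(x_*,\cdot)$$
satisfies (7). Since $\kappa=2/r$, (3) holds.

*Situation 2.* Take $r=r_z$. Taylor's formula along the geodesic from $x_0$ to $z$ gives
$$0\le b(z)\le b+r\,g(\nabla R,\nabla b)-\frac{r^2}{2\rho^2},$$
with the right side evaluated at $x_0$. Hence
$$\kappa\ge\frac1r+\frac r{2\rho^2b},\qquad\text{and so}\qquad\kappa^2\ge\frac2{\rho^2b}.$$
Now (3) follows from $\nabla^2b\ge-3g/\rho^2$ and $d\log b=d\log a+2\,dr/r$.

*Situation 3.* Let $\gamma$ be a unit speed shortest path in $Y$ from $z$ to $x_0$. We first show that
$$d_Y(\gamma(l),\partial Y)\ge\delta l/2 .\tag{8}$$
Otherwise some $z'\in Z$ has $l':=d_Y(\gamma(l),z')<\delta l/2$. Then $r_{z'}(x_0)\le r_z(x_0)-l+l'<r_z(x_0)$. Also $\tau_0(z')\ge\tau_0(z)-(1-\delta)(l+l')$, so
$$\tau_0(z')-r_{z'}(x_0)\ge\tau_0(z)-r_z(x_0)+\delta l-2l'>\tau_0(z)-r_z(x_0).$$
This contradicts the maximality of $z$.

Define $x_*$ and $r$ as in situation 1. By (8), the part of $\gamma$ from $x_*$ to $x_0$ is a geodesic of $X$ at distance at least $\delta^2/4$ from $\partial Y$. So the geodesics from $x_*$ to the points of $B(x_0,\delta^3)$ stay in $Y$, which gives $r\ge r_z$ there. The rest of (7), and (3), follow as in situation 1.

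**Step 3: the weighted estimate.** Choose $\lambda=\delta^CL$ with $\lambda\max\Phi\le L$. By increasing the exponent in the hypothesis $L\ge\delta^{-C}$, we may assume that $\lambda$ exceeds any fixed power of $1/\delta$. Put
$$w(\cdot,\cdot,s)=G_{s/\lambda}v,\qquad I=\|e^{\lambda\Phi}w\|_{\mathcal Q}<\infty .$$
Then $\lambda w_s=w_{tt}$. We split $\mathcal Q$ into three parts.

*(a) The set $\{\Phi<\vartheta\}$.* It contributes at most $\sqrt{s_2}\,e^{\lambda\vartheta}$ to $I$.

*(b) The set $\{\Phi\ge\vartheta,\ d_Y(x,Z)<\delta\}$.* The part of $v$ supported in $\Omega_{\rm obs}$ contributes at most $\sqrt{s_2}$. Over these $x$, the rest of $v$ lives at times $|t'|\ge\mathcal R(x)$. For such times $\ell\le2|t-t'|$, so $\lambda\Phi\le\lambda(t-t')^2/(8s)$. By Young's inequality this part contributes at most $\sqrt{2s_2}$.

*(c) The remaining set.* Let $p_0$ belong to it, and take $\psi$ and $B=B(p_0,\varepsilon)$ from Step 2, with $\varepsilon\le\ell_0/100$. Let $\chi_0(t)$ be a cutoff that equals one for $|t-t_0|\le\ell_0/8$ and is supported in $|t-t_0|<\ell_0/4$. Over $B(x_0,\varepsilon)$, its support lies in $\Omega$. Put $w_0=G_{s/\lambda}(\chi_0v)$. Then in $B$
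$$\mathcal Pw_0=G_{s/\lambda}\big(\chi_0\mathcal Pv+2\partial_t(\chi_0'v)-\chi_0''v\big).$$
By elliptic regularity in $x$, $w_0\in H^2_{\rm loc}(B)$.

The times in $B$ are at distance at least $\ell_0/10$ from $\{\chi_0\ne1\}$. Beyond that distance, the Gaussian kernel and its derivative have $L^1$ norm at most $\lambda^Ce^{-\lambda\ell_0^2/(800s)}$. On $B$ we have $\psi\le\ell_0^2/(800s)$ and $\lambda\psi\le L$. Hence
$$\|e^{\lambda\psi}(w-w_0)\|_B+\|e^{\lambda\psi}\mathcal Pw_0\|_B\le\lambda^C .$$
Apply Lemma 4 to $w_0$, and use the Lipschitz bound on $\Phi$. This gives
$$\|e^{\lambda\Phi}w\|_{B(p_0,\lambda^{-2})}\le Ce^{-\sqrt\lambda}I+\lambda^C .$$
The set (c) is covered by $\lambda^C$ such balls.

Altogether $I\le\lambda^C(e^{\lambda\vartheta}+e^{-\sqrt\lambda}I)$, so $I\le e^{2\lambda\vartheta}$. By (6), some $s\in[s_1,2s_1]$ satisfies $\|G_{s/\lambda}v\|_{\Omega'}\le e^{-2\lambda\vartheta}$. Take $\sigma=s/\lambda$. ∎

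### Proof of Theorem 3

Put $L=|\log\epsilon|$. It suffices to treat small $\delta$. The first estimate is trivial unless $L\ge\delta^{-C}$.

Multiply $u$ by a cutoff function of $(T-|t|-d(x,\mathcal O))/\delta$. This gives a function $v$ on $\mathbb R\times X$ with $v=u$ on $\mathcal D_\delta$, $\|v\|\le1$ and $\|v_t\|\le C/\delta$. Apply Proposition 6 in situation 1, with $Z=\{z:B(z,\delta)\subset\mathcal O\}$ and $\tau_0=T-\delta$. The corkscrew condition gives $\Omega'\supset\mathcal D_{C'\delta}$ for some $C'\ge1$. So $w=G_\sigma v$ satisfies $\|w\|_{\mathcal D_{C'\delta}}\le e^{-\vartheta L}$, with $\vartheta=\delta^C$.

Let $\mathcal D'=\mathcal D_{(C'+1)\delta}$ and $\rho=c\min(\delta,\sqrt\vartheta)$, with $c$ small. The map $\zeta\mapsto w(\cdot+\zeta,\cdot)\in L^2(\mathcal D')$ is entire. On $|\zeta|\le2\rho$ its norm is at most $e^{\rho^2/\sigma}\le e^{\rho^2L}$, and on the real diameter it is at most $e^{-\vartheta L}$. The two constants theorem on each half disc bounds it by $e^{-c\vartheta L}$ on $|\zeta|\le\rho$. Cauchy's inequalities then give
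$$\frac{\sigma^j}{j!}\|\partial_t^{2j}w\|_{\mathcal D'}\le\Big(\frac{2j\sigma}{\rho^2}\Big)^je^{-c\vartheta L}\le e^{-c\vartheta L}\qquad\text{for }j<n:=\Big\lceil\frac{\rho^2}{2\sigma}\Big\rceil .$$

Consider the Fourier multiplier $\mathsf p(\xi)=e^{-\sigma\xi^2}\sum_{j<n}(\sigma\xi^2)^j/j!$ in time. Markov's inequality for the Poisson distribution gives $0\le1-\mathsf p\le\min(1,\sigma\xi^2/n)$. Therefore
$$\|u\|_{\mathcal D'}\le\|\mathsf p(D_t)v\|_{\mathcal D'}+\|(1-\mathsf p(D_t))v\|\le ne^{-c\vartheta L}+\sqrt{\sigma/n}\,\|v_t\|\le\delta^{-C}/L .$$
After renaming $\delta$, this is the first estimate.

The set $\mathcal D_0$ has the interior cone property. To see this, consider the Lipschitz function $T-|t|-d(x,\mathcal O)$. At each point of $\mathcal D_0$, either it is at least $T/3$, or it increases at unit rate along a geodesic of length $T/3$ directed towards $\mathcal O$ or towards $t=0$.

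Moreover $\operatorname{vol}(\mathcal D_0\setminus\mathcal D_\delta)\le C\delta$. The Sobolev and Hölder inequalities give $\|u\|_{\mathcal D_0\setminus\mathcal D_\delta}\le C\delta^c$. Taking $\delta$ to be a small negative power of $L$ proves the second estimate. ∎

## 5. Observation from the boundary

Embed $M$ in a closed manifold $X$ of the same dimension, extend the coefficients smoothly, and put $\mathcal P=\partial_t^2+A$. Write $\beta=d(\cdot,\partial M)$ on $M$. Decrease $\rho_0$ so that $M$ contains a tangent ball of radius $\rho_0$ at each boundary point.

Shortest paths in $M$ are $C^1$ [AA]. So a shortest path can meet $\partial M$ transversally only at an endpoint.

This justifies the remark on focusing windows in §1.3. A path of length $\hat T$ from $\partial M$ to $\{R=0\}\subset\{\beta\ge T_0\}$ satisfies $\beta(\gamma(l))\ge l-(\hat T-T_0)$. If its last boundary contact, at $l_*$, were tangential, we would have $\beta(\gamma(l_*+l))\le Cl^2$. This is impossible when $\hat T-T_0$ is small. The paths of length $T_0$ from $\partial M$ to $\{R=0\}$ are normal geodesics.

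**Lemma 7.** *For a non-grazing step window there is $c>0$ with the following property. Every $x$ with $R(x)>0$ is the endpoint of a unit speed path $\gamma:[0,l_0]\to M$ that starts in some $\overline{\Gamma_j}$ and satisfies*
$$c\le l_0\le T_j-R(x)/2,\qquad\beta(\gamma(l))\ge c\min(l,l_0-l).$$

*Proof.* We first show that there are $\delta_0,c>0$ such that a shortest path realising $R(x)$ works whenever $R(x)\le\delta_0$.

If not, there are such paths $\gamma_i$, with $R(x_i)\to0$, that fail with $c=1/i$. Along a subsequence they converge uniformly to a path $\gamma$ of length $T_j$ from $\overline{\Gamma_j}$ to $\{R=0\}$. By hypothesis, $\gamma$ is a geodesic that meets $\partial M$ only at endpoints, transversally.

The middle parts of the $\gamma_i$ are therefore geodesics, and their continuations in $X$ converge to $\gamma$ in $C^1$. In each direction, $\gamma_i$ agrees with this continuation up to its first boundary contact. For large $i$ any such contact is transversal, so it is an endpoint of $\gamma_i$. Hence $\gamma_i\to\gamma$ in $C^1$. Transversality now gives the lower bound on $\beta$ uniformly in $i$, a contradiction.

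If $R(x)>\delta_0$, take a shortest path realising $R(x)$ and retract it along the normals onto $\{\beta\ge\delta_1\}$. Join its ends to the original endpoints by normal segments. The length increases by at most $C\delta_1$, which is below $\delta_0/2$ for a small fixed $\delta_1$. The new path has the required properties. ∎

From now on $A$ denotes the self-adjoint operator with the homogeneous boundary condition. Green's formula gives
$$W^*\varphi(z,T-t)=\Big(\frac{\sin t\sqrt A}{\sqrt A}\varphi\Big)(z),\qquad0<t<T,\tag{9}$$
and $W^*\varphi$ vanishes at times after $T$. Fix an even $\varrho\in C_c^\infty(-1,1)$ with integral one, and put $S_\delta=\int\varrho(t)\cos(\delta t\sqrt A)\,dt$.

**Proposition 8.** *Assume (A) or (B). There are $C_*,C$ such that, with $N_\delta=\{R>C_*\delta,\ \beta>\delta\}$ and $L\ge\delta^{-C}$,*
$$\|\varphi\|_M\le1,\quad\|PW^*\varphi\|\le e^{-3L}\qquad\Longrightarrow\qquad\|S_\delta\varphi\|_{N_\delta}^2\le\delta^{-C}L^{-1/2}.$$
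*In case (A) the constants do not depend on $\tau$.*

*Proof.* **Step 1: extension across the boundary.** Let $u(t)=\cos(t\sqrt A)S_\delta\varphi$. On bounded time intervals, each Sobolev norm of $u$ is at most a power of $1/\delta$.

The solution in (9) is odd in $t$, and $u$ is the time derivative of its mollification at scale $\delta$. So the boundary trace of $u$ has $L^2$ norm at most $C\delta^{-1}e^{-3L}$ on $\{|t|<\tau(z)-\delta\}$. Interpolate with a high Sobolev norm on boxes of size $\delta$. The trace and its derivatives up to order two are then at most $\delta^{-C}e^{-3L/2}$ at every $(t,z)$ such that
$$\tau\ge|t|+2\delta\quad\text{on }B_{\partial M}(z,\delta).\tag{10}$$

As in [BILL], we now pass to a larger manifold. Let $M_\delta$ be the closed $\delta$-neighbourhood of $M$, and let $\pi:M_\delta\to M$ be the normal retraction. In normal coordinates $(z,l)$, with $l<0$ outside $M$, extend $u$ by
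$$u(t,z,l)=\big(1+l\,\eta(z)/\mu(z)\big)\,u(t,z,0).$$
The boundary condition makes this extension $C^{1,1}$.

Multiply it by a time cutoff equal to one on $[-T-1,T+1]$, and by a suitable power $\delta^C$. We obtain a function $v$ on $\mathbb R\times M_\delta$ with these properties:

* $\|v\|_{H^1}+\|\mathcal Pv\|\le1$;
* $\mathcal Pv=0$ on $[-T-1,T+1]\times M$;
* $|v|+|\mathcal Pv|\le\delta^{-C}e^{-3L/2}$ at each exterior point $(t,x)$ for which $(t,\pi x)$ satisfies (10).

It suffices to prove
$$\|v\|_{(-\delta,\delta)\times N_\delta}\le\delta^{-C}L^{-1/2}.\tag{11}$$
Indeed, $u(0)=S_\delta\varphi$, and the trace inequality in time gives $\|v(0)\|_{N_\delta}^2\le C\delta^{-1}\|v\|_{(-\delta,\delta)\times N_\delta}$. We shall also use $\|v-G_\sigma v\|\le\sqrt\sigma$.

**Step 2: case (A).** The map $\pi$ is $(1+C_2\delta)$-Lipschitz for the intrinsic distances. On $Z=\partial M_\delta$ put
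$$\tau_0(z)=\frac{1-\delta}{1+C_2\delta}\,\tau(\pi z)-4\delta .$$
We are then in situation 3, with $Y=M_\delta$.

At exterior points $\mathcal R(x)\le\tau(\pi x)-3\delta$. So $(t,\pi x)$ satisfies (10) throughout the exterior part of $\Omega$, which is $\Omega_{\rm obs}$. The hypotheses of Proposition 6 therefore hold.

On $M$ we have $\mathcal R\ge R-C\delta$. So $\Omega'\supset(-\delta,\delta)\times N_\delta$ when $C_*$ is large, and Proposition 6 gives (11).

**Step 3: case (B), a chain of bounded length.** Put $\varepsilon=c'\delta$, with $c'$ a small constant. Call a pair $(p,p')$ a *link* if a ball of radius at most $\rho_0$ contains $B(p,2\varepsilon)\cup B(p',2\varepsilon)$. The link is *interior* if this ball lies in $M$.

Let $x\in N_\delta$, and take $\gamma$, $j$ and $c$ from Lemma 7. By the corkscrew condition there is $z\in\partial M$, within $C\delta$ of $\gamma(0)$, with $B_{\partial M}(z,3\delta)\subset\Gamma_j$. Let $x_0$ and $x_1$ be the points at distance $\delta/2$ from $z$ on the exterior and interior normals. They form a link through the ball $B(z,\delta)\subset M_\delta$.

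We continue by interior links $x_1,\dots,x_n=x$ such that
$$n\le C,\qquad\sum_i d_X(x_i,x_{i+1})\le l_0+C\delta .\tag{12}$$
The points $x_1$ and $\gamma(\delta)$ are joined by a path of length at most $C\delta$ whose depth is bounded below by a constant multiple of $\delta$. So boundedly many interior links join them. The same holds for $\gamma(l_0-\delta)$ and $x$.

For the rest, fix a small $l_1$ independent of $\delta$. Subdivide $\gamma$ at boundedly many parameters $\delta,l_1,\dots,l_0-l_1,l_0-\delta$, with gaps at most $l_1$. Two consecutive points can be labelled $p,p'$ so that
$$\beta(p)\ge c\delta,\qquad\beta(p')\ge cl_1,\qquad d(p,p')\le l_1 .$$
If $\beta(p)\ge2l_1$, use the ball $B(p,2l_1)$.

Otherwise use the interior ball $B(o,\rho_0)$ tangent at the boundary point nearest to $p$. The functions $\rho_0-d(o,\cdot)$ and $\beta$ agree at $p$, and they agree to first order at the point of tangency. Hence
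$$\rho_0-d(o,p)\ge c\delta,\qquad\rho_0-d(o,p')\ge cl_1-Cl_1^2\ge cl_1/2 .$$
So $(p,p')$ is an interior link, and (12) holds.

**Step 4: case (B), propagation.** Put $t_0=T_j-2\delta$ and $t_{i+1}=t_i-d_X(x_i,x_{i+1})-2\varepsilon$. By (12), $t_n\ge R(x)/2-C\delta\ge\delta$ when $C_*$ is large.

We claim that for $1\le i\le n$ there is $\sigma_i\le\delta^{-C_i}/L$ with
$$\|G_{\sigma_i}v\|_{(-t_i,t_i)\times B(x_i,\varepsilon)}\le e^{-\delta^{C_i}L}.$$
Set $\sigma_0=0$. To pass from $i$ to $i+1$, apply Proposition 6 to $G_{\sigma_i}v$ in situation 2. Here $Y$ is the ball of the link, $Z=\{x_i\}$, $\tau_0=t_i$, and $\varepsilon$ takes the place of $\delta$. The set $\Omega'$ contains $(-t_{i+1},t_{i+1})\times B(x_{i+1},\varepsilon)$.

For $i=0$ the hypotheses follow from (10). For $i\ge1$ they hold with $\delta^CL$ in place of $L$, by induction and the Gaussian tail bound
$$\|\mathcal PG_{\sigma_i}v\|_{(-T,T)\times M}\le Ce^{-1/(8\sigma_i)}.$$
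Since $G_\sigma G_{\sigma_i}=G_{\sigma+\sigma_i}$, the claim follows.

The number of steps is bounded, so $\|v\|_{(-\delta,\delta)\times B(x,\varepsilon)}\le\delta^{-C}L^{-1/2}$. Covering $N_\delta$ by $\delta^{-C}$ such balls gives (11). ∎

## 6. Proof of Theorem 1

**Step 1: thin layers.** We show that
$$\mathsf v(\rho):=\operatorname{vol}\{0\le R\le\rho\}\le C\rho^c,\tag{13}$$
uniformly in the window. This is the annular decay argument of [CM].

Suppose $0\le R(x)\le\rho$ and $\beta(x)>3\rho$. Moving along a shortest path that realises $R(x)$, we find $x'$ with $d(x,x')=2\rho$ and $R(x')=R(x)+2\rho$. Then
$$B(x',\rho)\subset B(x,3\rho)\cap\{\rho<R\le4\rho\}.$$
Integrating over $x$ and using Fubini's theorem gives $\mathsf v(\rho)-C\rho\le C(\mathsf v(4\rho)-\mathsf v(\rho))$. Thus $\mathsf v(\rho)\le(1-c)\mathsf v(4\rho)+C\rho$, and iteration gives (13).

**Step 2: an observability inequality.** For $w\in H^{1/4}(M)$ and $\varphi\in L^2(M)$, we claim that
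$$|(\chi_Nw,\varphi)|\le C\|w\|_{H^{1/4}}\Big(\delta^c\|\varphi\|+e^{\delta^{-C}}\|PW^*\varphi\|\Big).\tag{14}$$

Normalise $\|\varphi\|=1$. Choose $L=\delta^{-C}$ so large that the conclusion of Proposition 8 implies $\|S_\delta\varphi\|_{N_\delta}\le\delta$. If $\|PW^*\varphi\|>e^{-3L}$, then (14) is trivial. Otherwise the proposition applies.

Let $0\le\zeta\le1$ vanish outside $N_\delta$, equal one where $\min(R,\beta)\ge\sqrt\delta$, and satisfy $|\nabla\zeta|\le C\delta^{-1/2}$. Write
$$(\chi_Nw,\varphi)=((\chi_N-\zeta)w,\varphi)+((1-S_\delta)(\zeta w),\varphi)+(\zeta w,S_\delta\varphi).$$
The first term is at most $C\delta^c\|w\|_{H^{1/4}}$, by (13) and the Sobolev embedding. The third is at most $\delta\|w\|$.

For the second, recall that $H^s(M)$ is the domain of $(A+C)^{s/2}$ for $0\le s\le1$. The map $w\mapsto(1-S_\delta)(\zeta w)$ has norm $O(1)$ on $L^2$, and norm $O(\delta^{1/2})$ from $H^1$ to $L^2$. By interpolation the second term is at most $C\delta^{1/8}\|w\|_{H^{1/4}}$. This proves (14).

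**Step 3: the iteration.** The operator $\sin(t\sqrt A)/\sqrt A$ maps the dual of $H^{1/4}$ boundedly to $H^{3/4}$. By (9) and the trace theorem, $w=Wf$ therefore satisfies $\|w\|_{H^{1/4}}\le C\|f\|$.

Put $\mathcal B=WP$. By finite speed of propagation its range lies in $L^2(N)$, so $PKf=\mathcal B^*\chi_Nw$. Since $h_n=Ph_n$, summing the geometric series gives
$$\chi_Nw-Wh_n=r_n(\mathcal B\mathcal B^*)\chi_Nw,\qquad r_n(\xi)=\frac{\alpha+\xi\big(1-(\xi+\alpha)/\omega\big)^n}{\xi+\alpha}.$$
On the spectrum of $\mathcal B\mathcal B^*$,
$$0\le r_n(\xi)\le\frac{\alpha}{\xi+\alpha}+\frac{\omega/n}{\xi+\omega/n}\le\frac{2\tilde\alpha}{\xi+\tilde\alpha},$$
where the first fraction is read as $0$ if $\alpha=0$. So the error is at most $2\|\varphi\|$, where $\varphi=\tilde\alpha(\mathcal B\mathcal B^*+\tilde\alpha)^{-1}\chi_Nw$.

We now use duality, as in [Ro2]. We have
$$\mathcal E^2:=\|\varphi\|^2+\tilde\alpha^{-1}\|PW^*\varphi\|^2=(\chi_Nw,\varphi).$$
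By (14),
$$\|\varphi\|\le\mathcal E\le C\|f\|\big(\delta^c+\sqrt{\tilde\alpha}\,e^{\delta^{-C}}\big).$$
For small $\tilde\alpha$, choose $\delta$ so that $\delta^{-C}=\frac14|\log\tilde\alpha|$. For the other values of $\tilde\alpha$, use $\|\varphi\|\le C\|f\|$. This proves the rate.

**Step 4: noisy data.** An error $\epsilon$ in $\Lambda$ changes $K$ by at most $C\epsilon$. Let $e_n$ be the difference between the noisy and the exact iterates. Since $\|h_n\|\le Cn\|f\|$,
$$\|e_{n+1}\|\le(1+C\epsilon)\|e_n\|+C\epsilon(n+1)\|f\|.$$
For $n=\lceil\epsilon^{-1/3}\rceil$ this gives $\|e_n\|\le C\epsilon^{1/3}\|f\|$. Together with Step 3, this proves the last assertion. ∎

## 7. Proof of Theorem 2

Use coordinates $(x,y)\in[0,10]\times S^1$, so that $N=\{x\le1\}$. For a large integer $j$ put
$$b_j(x)=e^{-j(x-1)^2}+e^{-j(x+1)^2},\qquad\varphi_j=b_j(x)\cos jy .$$
For $0<t<2$, the solution in (9) with data $\varphi_j$ equals $v_j(t)\cos jy$ at $x=0$. Even reflection, and the two standard solution formulas for the Klein–Gordon equation on the line, give
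$$v_j(t)=\int_0^tJ_0\big(j\sqrt{t^2-x^2}\big)b_j(x)\,dx=\frac1{\sqrt{\pi j}}\int_{\mathbb R}e^{i\xi-\xi^2/4j}\,\frac{\sin\big(t\sqrt{\xi^2+j^2}\big)}{\sqrt{\xi^2+j^2}}\,d\xi ,$$
where $J_0$ is the Bessel function.

The last integrand is entire. Shift $\xi$ to $\xi+i\varepsilon j$ with $\varepsilon=1/100$. The square root then has real part at least $j/2$, and hence imaginary part at most $2\varepsilon|\xi|$ in modulus. So the integrand is bounded by
$$2\exp\big(-\varepsilon j+33\varepsilon^2j-\xi^2/(8j)\big).$$
Therefore $|v_j|\le Ce^{-cj}$ on $(0,2)$.

For the data $\chi_N\varphi_j$, the trace is $\tilde v_j(t)\cos jy$, where $\tilde v_j$ is the first integral restricted to $x\le1$. Thus $\tilde v_j=v_j$ for $t\le1$. For $1\le t\le1+1/(3j^2)$ and $1\le x\le t$, the argument of $J_0$ is at most one, so $v_j(t)-\tilde v_j(t)\ge(t-1)/2$. It follows that
$$\|PW^*\chi_N\varphi_j\|\le Ce^{-cj},\qquad\|W^*\chi_N\varphi_j\|\ge cj^{-3}.$$

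Let $f$ be $W^*\chi_N\varphi_j$ divided by its norm. For every control $h=Ph$,
$$C\|\chi_NWf-Wh\|\ge(\chi_NWf-Wh,\chi_N\varphi_j)\ge cj^{-3}-Ce^{-cj}\|h\|.$$
The iterates satisfy $\|h_n\|\le C\min(1/\alpha,n/\omega)\le C/\tilde\alpha$. Taking $j=\lceil C|\log\tilde\alpha|\rceil$ with $C$ large proves the theorem. ∎

The same lower bound holds for any method whose controls are supported in the window and have norm at most a fixed power of $1/\tilde\alpha$.
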